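# A short proof of Ganzburg's limit theorem for Bernstein–Nikolskii constants, and of his conjecture for finite q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganzburg proved that the sharp $L_p$–$L_q$ Bernstein–Nikolskii constant for entire functions with spectrum in a convex body is at most the lower limit of the corresponding trigonometric constants. For $q=\infty$ he proved convergence and the existence of an extremal function. We give a one-page proof of this theorem in its full range, without Levitan polynomials or Fejér kernels. An additional averaging argument proves convergence for all $0<p\le q<\infty$, as he conjectured.

## 1. Introduction

Let $V\subset\mathbb R^m$ be a closed convex body, symmetric about the origin, and let $0<p\le q\le\infty$. Let $D=\sum_{|\alpha|=N}b_\alpha\partial^\alpha$ have constant complex coefficients; for $N=0$, $D$ is the identity.

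Write $\mathcal T_{aV}$ for the space of trigonometric polynomials $\sum_{k\in aV\cap\mathbb Z^m}c_ke^{ik\cdot x}$. Write $B_V$ for the space of entire functions $f$ on $\mathbb C^m$ such that, for every $\varepsilon>0$,
$$|f(z)|\le C_{\varepsilon,f}\exp\Big((1+\varepsilon)\sup_{\xi\in V}\Big|\sum_j\xi_jz_j\Big|\Big).$$
The sharp constants are
$$
P_a=a^{-N-m/p+m/q}\sup_{0\ne T\in\mathcal T_{aV}}\frac{\|DT\|_{L_q([-\pi,\pi]^m)}}{\|T\|_{L_p([-\pi,\pi]^m)}},
\qquad
E=\sup_{0\ne f\in B_V\cap L_p(\mathbb R^m)}\frac{\|Df\|_{L_q(\mathbb R^m)}}{\|f\|_{L_p(\mathbb R^m)}}.
$$

**Theorem 1** (Ganzburg [5, Theorems 1.2 and 1.3]).

(a) *For all $0<p\le q\le\infty$, we have $E\le\liminf_{a\to\infty}P_a$.*

(b) *If $q=\infty$, then $\lim_{a\to\infty}P_a=E$, and the supremum defining $E$ is attained.*

**Theorem 2.** *For all $0<p\le q<\infty$, we have $\lim_{a\to\infty}P_a=E$. If $p<q$, the supremum defining $E$ is attained.*

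The new contributions are the proof of Theorem 1, given in Section 3, and Theorem 2. The first assertion of Theorem 2 is Conjecture 1.6 of [5].

### Previous work

For $m=1$, the limit relations of Theorem 1 are due to Levin and Lubinsky [13, 14] when $N=0$, and to Ganzburg and Tikhonov [7] for all $N$. For $m=1$ and $q=\infty$, Gorbachev and Martyanov [9] obtained explicit two-sided estimates using the Fejér kernel. Dai, Gorbachev and Tikhonov [3] proved analogous limit relations on the sphere for $N=0$.

The general case is proved in [5]. It is derived again from an abstract scheme in [6, Example 7.2], still using Levitan polynomials. Gorbachev's survey [8, Section 2] reports that such asymptotic formulas are known only for $q=\infty$. Some cases with $p=q$ follow from explicit values of the constants [5]. I know of no earlier proof of convergence for general $p<q<\infty$, even when $m=1$ and $N=0$.

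### What is simpler

The proof of (a) in [5] approximates $f$ by the Levitan polynomial
$$\sum_{n\in\mathbb Z^m}f(x+2\pi an)\prod_{j=1}^m\left(\frac{\sin(x_j/(2a))}{x_j/(2a)+\pi n_j}\right)^2 .$$
This cuts off $f$ and periodizes it at the same scale $a$. Controlling both operations at once takes a Fejér kernel identity, a norm estimate split into cases according to $p$, bounds for differentiated Fejér series, and error estimates on cubes of intermediate size.

We take the two limits separately. For a fixed Schwartz function, plain periodization has a negligible tail as $a\to\infty$. The cutoff is removed afterwards by Fatou's lemma. None of the estimates just listed is needed, and all exponents are treated together. Unlike [9], we do not obtain a rate of convergence.

For (b) we keep the compactness idea of [5, 7] but normalize in $L_p$. We then need neither extremal polynomials nor a lower bound for $P_a$.

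The proof in [5] also invokes the sharp Bernstein inequalities (including those of Arestov and Rahman–Schmeisser for exponents below 1), the Nessel–Wilmes inequalities, and Nikolskii's compactness theorem. Here one elementary lemma and the Arzelà–Ascoli theorem replace them.

The individual devices are classical. Lemma 3 is Jackson's argument [11]. Periodizing test functions is familiar from de Leeuw's transference theory [4], [17, Chapter VII]. Band-limited cutoffs and the proof of Lemma 4 are standard in the theory of function spaces [18, Chapter 1]. The averaging in Section 4 is modelled on Calderón's transference [2], and the existence proof there follows Lieb [12].

## 2. Notation

Put $\widehat g(\xi)=\int g(x)e^{-ix\cdot\xi}\,dx$. The *spectrum* of a bounded function is the support of its distributional Fourier transform. Let $X$ be the space of bounded continuous functions on $\mathbb R^m$ with spectrum in $V$.

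We use two classical facts, only to restate the definition of $E$ in real-variable terms. Both are also used in [5].

- **Plancherel–Pólya** [16], [15]. A function in $B_V\cap L_p(\mathbb R^m)$, $p>0$, is bounded on $\mathbb R^m$.
- **Paley–Wiener–Schwartz** [10, Theorem 7.3.1], [15]. A bounded continuous function on $\mathbb R^m$ extends to a member of $B_V$ if and only if its spectrum lies in $V$.

Let $Q_a=[-\pi a,\pi a]^m$ and $Q_\infty=\mathbb R^m$. Write $\|\cdot\|_{r,a}$ for the $L_r(Q_a)$ quasi-norm, and $\|\cdot\|_r$ when $a=\infty$. Define the translation-invariant spaces
$$X_a=\{T(\cdot/a):T\in\mathcal T_{aV}\}\subset X\quad(a<\infty),\qquad X_\infty=X\cap L_p(\mathbb R^m).$$
A change of variables and the two facts above give
$$P_a=\sup_{0\ne U\in X_a}\frac{\|DU\|_{q,a}}{\|U\|_{p,a}},\qquad E=\sup_{0\ne f\in X_\infty}\frac{\|Df\|_q}{\|f\|_p}.$$

Fix two Schwartz functions:

- $K$, with $\widehat K=1$ near $V$ and $\operatorname{supp}\widehat K\subset2V$;
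- $\varphi(x)=\int\rho(\xi)e^{ix\cdot\xi}\,d\xi$, where $\rho$ is a smooth probability density supported in $V$.

Thus $\varphi\in X$ and $|\varphi|\le\varphi(0)=1$.

For every $0<r\le\infty$, the functional $\|\cdot\|_r^{\min(1,r)}$ is subadditive, and pointwise convergence $u_j\to u$ implies $\|u\|_r\le\liminf\|u_j\|_r$ (Fatou's lemma). Constants $C$ depend only on $V,p,q,D$ and the multi-indices involved.

## 3. Proof of Theorem 1

**Lemma 3.** *If $1\le a\le\infty$ and $F\in X_a$, then $\|\partial^\alpha F\|_\infty\le C\|F\|_{p,a}$ for every $\alpha$.*

*Proof.* Since $F=F*K$, we have $\|\partial^\alpha F\|_\infty\le\|\partial^\alpha K\|_1\|F\|_\infty$. So it suffices to bound $\|F\|_\infty$.

Choose $y$ with $|F(y)|\ge\frac23\|F\|_\infty$. As $|\nabla F|\le C\|F\|_\infty$, we have $|F|\ge\frac13\|F\|_\infty$ on a ball $B$ about $y$ whose radius is at most 1 and depends only on $V$. This ball lies in a translate of $Q_a$, so $\|F\|_{p,a}\ge\frac13|B|^{1/p}\|F\|_\infty$. ∎

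Put $L=\liminf_{a\to\infty}P_a$. In proving (a) we may assume $L<\infty$. We must show that
$$\|Df\|_q\le L\|f\|_p\qquad(f\in X_\infty).\tag{1}$$

**Step 1: Schwartz functions.** For a continuous function $h$ that decays faster than every power of $|x|$, put
$$\Sigma_ah(x)=\sum_{n\in\mathbb Z^m}h(x+2\pi an).$$
For $x\in Q_a$ we have $|x+2\pi an|\ge\pi a|n|$. Hence $\Sigma_ah-h=O(a^{-M})$ uniformly on $Q_a$, for every $M>m$. Since $Q_a$ has volume $(2\pi a)^m$, it follows that
$$\lim_{a\to\infty}\|\Sigma_ah\|_{r,a}=\|h\|_r\qquad(0<r\le\infty).\tag{2}$$

If $g\in X$ is a Schwartz function, Poisson summation gives
$$\Sigma_ag(x)=(2\pi a)^{-m}\sum_{k\in\mathbb Z^m}\widehat g(k/a)e^{ik\cdot x/a}.$$
Thus $\Sigma_ag\in X_a$, and so
$$\|\Sigma_aDg\|_{q,a}=\|D\Sigma_ag\|_{q,a}\le P_a\|\Sigma_ag\|_{p,a}.$$
Taking the lower limit and using (2) proves (1) for $g$.

**Step 2: all functions.** For $f\in X_\infty$ and $0<\varepsilon<1$, put
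$$g_\varepsilon(x)=f((1-\varepsilon)x)\,\varphi(\varepsilon x).$$
All derivatives of $f$ are bounded by Lemma 3, so $g_\varepsilon$ is a Schwartz function. Its spectrum lies in $(1-\varepsilon)V+\varepsilon V=V$. By the product rule, $Dg_\varepsilon\to Df$ pointwise as $\varepsilon\to0$. Also $\|g_\varepsilon\|_p\le(1-\varepsilon)^{-m/p}\|f\|_p$. Fatou's lemma and Step 1 give
$$\|Df\|_q\le\liminf_{\varepsilon\to0}\|Dg_\varepsilon\|_q\le L\liminf_{\varepsilon\to0}\|g_\varepsilon\|_p\le L\|f\|_p.$$
This proves (a).

**Step 3: the case $q=\infty$.** By Lemma 3, $\Lambda=\limsup_{a\to\infty}P_a$ is finite. By translation invariance, we can choose $a_j\to\infty$ and $U_j\in X_{a_j}$ with
$$\|U_j\|_{p,a_j}=1,\qquad|DU_j(0)|\to\Lambda.$$
By Lemma 3, $\sup_j\|\partial^\alpha U_j\|_\infty<\infty$ for each $\alpha$. By Arzelà–Ascoli, a subsequence converges locally uniformly, with all derivatives, to a bounded function $f$.

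Bounded pointwise convergence implies convergence as tempered distributions, so $f$ has spectrum in $V$. Fatou's lemma, applied to $U_j\mathbf 1_{Q_{a_j}}$, gives $\|f\|_p\le1$. Thus $f\in X_\infty$, and by (a),
$$\Lambda=|Df(0)|\le\|Df\|_\infty\le E\|f\|_p\le E\le L\le\Lambda.$$
Equality holds throughout, so $P_a\to E$. If $E>0$, then $f\ne0$ and $f$ is extremal. If $E=0$, then $\varphi$ is extremal. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

From now on $0<p\le q<\infty$. We first record the $L_q$ form of Lemma 3.

**Lemma 4.** *If $1\le a\le\infty$ and $F\in X_a$, then $\|\partial^\alpha F\|_{q,a}\le C\|F\|_{p,a}$ for every $\alpha$. In particular, $E<\infty$.*

*Proof.* By Lemma 3 and the inequality $\|G\|_{q,a}^q\le\|G\|_{p,a}^p\|G\|_\infty^{q-p}$, it suffices to treat $q=p$. For $p\ge1$, apply Minkowski's inequality to $\partial^\alpha F=F*\partial^\alpha K$.

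For $p<1$, fix $x$ and put $h(y)=F(x-y)\,\partial^\alpha K(y)$. This is a Schwartz function with spectrum in $3V$. Lemma 3 for the body $3V$ gives $\|h\|_1\le\|h\|_\infty^{1-p}\|h\|_p^p\le C\|h\|_p$. Hence
$$|\partial^\alpha F(x)|^p\le C\int_{\mathbb R^m}|F(x-y)|^p\,|\partial^\alpha K(y)|^p\,dy.$$
Now integrate over $x\in Q_a$. ∎

### Convergence

By Theorem 1(a), it remains to show that $\limsup P_a\le E$. We apply the inequality on $\mathbb R^m$ to a polynomial multiplied by a wide window, and then average over translations of the polynomial.

Fix $0<\varepsilon<1$ and put $w(x)=c\,\varphi(\varepsilon x)$, with $c>0$ chosen so that $\|w\|_q=1$. By scaling,
$$\|\partial^\beta w\|_q\le C\varepsilon\qquad(\beta\ne0).\tag{3}$$
Let $1\le a<\infty$ and $U\in X_a$, with $\|U\|_{p,a}=1$. For $t\in Q_a$ put
$$g_t(x)=w(x)\,U(x+t).$$
This is a Schwartz function with spectrum in $(1+\varepsilon)V$. The definition of $E$, applied to $g_t(\cdot/(1+\varepsilon))$, gives
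$$\|Dg_t\|_q\le(1+\varepsilon)^\kappa E\,\|g_t\|_p,\qquad\kappa=N+\frac mp-\frac mq.\tag{4}$$
We take the $L_q(Q_a,dt)$ quasi-norm of both sides.

*The right side.* Let $W_a=\Sigma_a(|w|^p)$. Since $U$ is periodic,
$$\|g_t\|_p^p=\int_{\mathbb R^m}|w(y-t)|^p\,|U(y)|^p\,dy=\int_{Q_a}W_a(y-t)\,|U(y)|^p\,dy.$$
Here $|U(y)|^p\,dy$ is a probability measure on $Q_a$, and $q/p\ge1$. By Jensen's inequality,
$$\|g_t\|_p^q\le\int_{Q_a}W_a(y-t)^{q/p}\,|U(y)|^p\,dy.$$
Integrating in $t$ and using the periodicity of $W_a$, we get
$$\Big(\int_{Q_a}\|g_t\|_p^q\,dt\Big)^{1/q}\le J_a:=\Big(\int_{Q_a}W_a^{q/p}\Big)^{1/q}.\tag{5}$$
The number $J_a$ does not depend on $U$. By (2) with $h=|w|^p$ and $r=q/p$, we have $J_a\to\|w\|_q=1$ as $a\to\infty$.

*The left side.* If $G$ is $2\pi a$-periodic in each variable, Tonelli's theorem gives
$$\|v(x)G(x+t)\|_{L_q(\mathbb R^m\times Q_a)}=\|v\|_q\,\|G\|_{q,a}.\tag{6}$$
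By the product rule,
$$Dg_t(x)=w(x)\,(DU)(x+t)+R(x,t),$$
where $R$ is a fixed linear combination of the functions $\partial^\beta w(x)\,\partial^\gamma U(x+t)$ with $\beta\ne0$ and $|\beta|+|\gamma|=N$. By (6), the first term has quasi-norm $\|DU\|_{q,a}$ in $L_q(\mathbb R^m\times Q_a)$. By (6), (3) and Lemma 4, the quasi-norm of $R$ is at most $C\varepsilon$.

*Conclusion.* Put $s=\min(1,q)$. The last two observations, together with (4) and (5), give
$$\|DU\|_{q,a}^s\le\big((1+\varepsilon)^\kappa EJ_a\big)^s+(C\varepsilon)^s,$$
with $C$ independent of $U$, $a$ and $\varepsilon$. Take the supremum over $U$, let $a\to\infty$, and then let $\varepsilon\to0$. This gives $\limsup P_a\le E$.

### Extremal functions for $p<q$

We use the Brezis–Lieb lemma [1]: if $0<r<\infty$, the sequence $(u_j)$ is bounded in $L_r$, and $u_j\to u$ almost everywhere, then
$$\|u_j\|_r^r-\|u_j-u\|_r^r\to\|u\|_r^r.$$

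We may assume $E>0$. Choose $f_j\in X_\infty$ with $\|f_j\|_p=1$ and $\|Df_j\|_q\to E$. By Lemma 4 with $q=p$,
$$\|Df_j\|_q^q\le\|Df_j\|_p^p\,\|Df_j\|_\infty^{q-p}\le C\|Df_j\|_\infty^{q-p}.$$
So, after translating each $f_j$, we may assume $\liminf|Df_j(0)|>0$.

As in Step 3, a subsequence converges locally uniformly, with all derivatives, to some $f\in X_\infty$ with $\|f\|_p\le1$. Since $Df(0)\ne0$, the number $\theta=\|f\|_p^p$ lies in $(0,1]$. The Brezis–Lieb lemma gives $\|f_j-f\|_p^p\to1-\theta$ and
$$E^q-\|Df\|_q^q=\lim_j\|D(f_j-f)\|_q^q\le E^q(1-\theta)^{q/p}\le E^q(1-\theta).$$
Therefore $\|Df\|_q^q\ge E^q\theta\ge E^q\theta^{q/p}=E^q\|f\|_p^q$, and $f$ is extremal. ∎

**Remarks.**

1. The condition $p<q$ cannot be dropped from the last assertion. For $m=1$, $p=q=2$ and $D=d/dx$, Plancherel's theorem shows that $E$ is not attained.
2. If $\rho$ is chosen even, all the test functions above are real when the starting functions are real. So both theorems also hold when the suprema defining $P_a$ and $E$ are restricted to real-valued functions.
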